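\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}_2}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\dxx}{\partial^2_{xx}}

\begin{document}

\title{Short proofs of limit theorems with rate of convergence under sublinear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
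\maketitle

\noindent{\bf Abstract:} We give short proofs, with smaller constants, of the rates in the law of large numbers and the central limit theorem of Fang, Peng, Shao and Song (2019). The first proof is an induction on the squared distance to a convex set and uses no conditional expectations or martingales. The second replaces Stein's method by Taylor's formula for the heat equation. The normalization in the central limit theorem needs a factor $1/2$ that is missing from the original statement, and we show that the stated bound is false without it.

\section{Introduction}

A family of probability measures $\{P_\theta:\theta\in\Theta\}$ with expectations $E_\theta$ gives rise to the {\it sublinear expectation} $\E[X]:=\sup_{\theta\in\Theta}E_\theta[X]$. It is monotone and sub-additive, so that
\begin{equation}\label{lip}
\big|\E[X+Y]-\E[X]\big|\leq \E[|Y|].
\end{equation}
Following \citet{Pe10}, random vectors $X_1,X_2,\dots$ are called {\it independent} if
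\begin{equation}\label{ind}
\E[\psi(X_1,\dots,X_i)]=\E\Big\{\E[\psi(x,X_i)]\big|_{x=(X_1,\dots,X_{i-1})}\Big\},
\end{equation}
and {\it i.i.d.}\ if also $\E[\psi(X_i)]=\E[\psi(X_1)]$, for all $i$ and all bounded continuous $\psi$. Increasing limits commute with suprema, so both identities extend to nonnegative continuous $\psi$. If the $p$-th moments are finite, truncation also extends them to continuous $\psi$ of polynomial growth of order less than $p$. Using \eqref{ind} to remove one term at a time, starting from the last, we obtain
\begin{equation}\label{sum}
\E[q_i(x,X_i)]=0\ \text{ for all $i$ and $x$}\quad\Longrightarrow\quad \E\Big[\sum_{i=1}^n q_i(X_1,\dots,X_i)\Big]=0,
\end{equation}
and likewise with $\leq$ in place of both equalities.

\citet{FPSS}, cited below as FPSS with the statements and numbering of the arXiv version, obtained two main estimates for i.i.d.\ sequences. Write $\overline X_n$ for the sample mean, $\cP$ for the convex hull of the closure of $\{E_\theta[X_1]:\theta\in\Theta\}$, $d_A$ for the Euclidean distance to a set $A$, and
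\[
\Delta:=\operatorname{diam}(\cP),\qquad \os^2:=\sup_{\theta\in\Theta}E_\theta\big[|X_1-E_\theta[X_1]|^2\big].
\]
Their law of large numbers (LLN) says that, when $\cP$ is a polytope with $m$ vertices,
\begin{equation}\label{LLN}
\text{(LLN)}\qquad \E\big[d_{\cP}^2(\overline X_n)\big]\leq \frac{m(\os^2+\Delta^2)}{n}.
\end{equation}
Their central limit theorem (CLT) concerns real $X_i$ and a function $\varphi$ with Lipschitz constant $\|\varphi'\|$. For certain explicit $\mu_i$ and $\sigma_i$, which depend on $\varphi$, $n$ and $X_1,\dots,X_{i-1}$, it reads
\begin{equation}\label{CLT}
\text{(CLT)}\qquad \Big|\E\Big[\varphi\Big(\sum_{i=1}^n\frac{X_i-\mu_i}{\sigma_i\sqrt n}\Big)\Big]-E[\varphi(Z)]\Big|\leq \frac{C_1(\log n+1)}{\sqrt n}\|\varphi'\|.
\end{equation}
Here and below $Z$ is a standard Gaussian variable under an ordinary expectation $E$.

FPSS derive \eqref{LLN} from an LLN with random centring and an analysis of the cone at each vertex of $\cP$. \citet{HLL} found a simpler proof in dimension one, and \citet{LH} extended it to general convex sets. These proofs represent $\E$ by a weakly compact convex family of measures. They show by an approximation argument, followed by separation in higher dimensions, that the conditional means under each measure lie in $\cP$, and then apply a martingale moment bound.

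The only earlier argument for \eqref{CLT} that we know is the original one. It follows \citet{Ro} and requires the Stein equation, a bound on the second derivative of its solution, an identity linking that solution to the heat equation, and auxiliary Gaussian variables. \citet{ZSG} use Lindeberg's method for sums of the same form, but with different $\mu_i,\sigma_i$, and obtain one-sided bounds of Prokhorov type.

Our aim is to reduce each estimate to one elementary inequality. For the LLN it is
\[
\E\big[d_{k\cP}^2(x+X_1)\big]\leq d_{(k-1)\cP}^2(x)+\os^2.
\]
Since $x$ is deterministic, we may centre $X_1$ separately under each $P_\theta$, and the inequality follows by expanding a square. Induction on a squared distance is the idea behind the approachability theorem of \citet{Bl}.

For the CLT it is a deterministic Taylor estimate for the heat equation (Lemma \ref{taylor}). It is valid down to time zero, so $\varphi$ need not be smoothed and the last summand needs no separate treatment. The general method is Lindeberg's, in the form of a telescoping sum along the solution of a parabolic equation, as in \citet{Pe08}. For ordinary martingales, Gaussian smoothing is known to give enough regularity without Stein's method; see \citet{Bo}, \citet{DMR} and \citet{Guo}. \citet{ZR} give a pathwise version of R\"ollin's argument, still based on the Stein equation, and discuss earlier Taylor expansions of heat potentials in online learning.

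Two points about the original statements need care. First, the definition of $\sigma_i$ in FPSS lacks a factor $1/2$, and with that definition \eqref{CLT} is false. We prove the corrected theorem under the original hypotheses. For the uncorrected one we prove the upper bound and disprove the lower bound. Second, $\mu_i$ and $\sigma_i$ are discontinuous functions of the past, and the proofs in FPSS apply \eqref{ind} to the resulting Borel functions. We read \eqref{ind} in the same way whenever the centring is random. This reading cannot be avoided in Theorem \ref{centred} (Remark \ref{ties}), while the CLT remains true without it (Proposition \ref{bare}). Theorems \ref{lln} and \ref{convex} do not use it.

Sections 2 and 3 state the results on the LLN and the CLT, and Section 4 proves them. We do not treat the results of FPSS on representing the $G$-normal distribution.

\section{Law of large numbers}

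Throughout this section, $X_1,X_2,\dots$ are i.i.d.\ in $\R^d$, the set $\cP$ is bounded and $\os<\infty$.

\subsection{Rate of convergence}

\begin{theorem}\label{lln}
For every $n\geq1$,
\[
\E\big[d_{\cP}^2(\overline X_n)\big]\leq \frac{\os^2}{n}.
\]
\end{theorem}

\begin{remark}
This contains Theorems 2.1 and 2.2 of FPSS, that is, \eqref{LLN}, and equality holds when $\Theta$ has one element. The bounds of \citet{HLL} and \citet{LH} have the same form, with $\inf_{\mu\in\cP}\E[|X_1-\mu|^2]\geq\os^2$ in the numerator.
\end{remark}

\subsection{Random centring}

The next result is Theorem 2.4 of FPSS, whose case $d=1$ is their Theorem 2.3. It is no longer needed for \eqref{LLN}. We include it for completeness, and its proof is theirs in condensed form.

\begin{theorem}\label{centred}
Let $\varphi:\R^d\to\R$ have a gradient $D\varphi$ with Lipschitz constant $\lambda$. Put $Y_0=0$ and $Y_i=Y_{i-1}+(X_i-\mu_i)/n$, where $\mu_i$ is any Borel function of $X_1,\dots,X_{i-1}$ that maximizes $\mu\cdot D\varphi(Y_{i-1})$ over $\mu\in\cP$. Then
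\[
\big|\E[\varphi(Y_n)]-\varphi(0)\big|\leq\frac{\lambda(\os^2+\Delta^2)}{2n}.
\]
\end{theorem}

\begin{remark}\label{ties}
Continuous test functions in \eqref{ind} would not suffice here. For $n\geq2$, let the $P_\theta$ be the point masses at those $x\in[-1,1]^{\mathbb N}$ for which $x_1$ is rational exactly when $x_2+\dots+x_n\geq0$. These points are dense, so the coordinates are i.i.d.\ for continuous test functions, with $\cP=[-1,1]$. For $\varphi(y)=-[(|y|-\frac12)^+]^2$ we may take $\mu_1=0$ and, for $i\geq2$, $\mu_i=-1$ if $x_1$ is rational and $\mu_i=1$ otherwise. Then $|Y_n|\geq1-2/n$ at each of these points, and the bound fails for large $n$.
\end{remark}

\section{Central limit theorem with rate of convergence}

For convex or concave $\varphi$, a deterministic normalization suffices. The following is Theorem 3.1 of FPSS, with the third moments divided by four.

\begin{theorem}\label{convex}
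Let $X_1,\dots,X_n$ be independent, with $\E[X_i]=-\E[-X_i]=\mu$, $\E[(X_i-\mu)^2]=\os_i^2$ and $-\E[-(X_i-\mu)^2]=\us_i^2$. Let $\varphi$ be Lipschitz. Suppose that either $\varphi$ is convex and $s_i:=\os_i$, or $\varphi$ is concave and $s_i:=\us_i$. With $B^2=\sum_{i=1}^n s_i^2>0$,
\[
\Big|\E\Big[\varphi\Big(\sum_{i=1}^n\frac{X_i-\mu}{B}\Big)\Big]-E[\varphi(Z)]\Big|
\leq\frac{\|\varphi'\|}{B}\sum_{i=1}^n\frac{2s_i^2\os_i+\frac14\E[|X_i-\mu|^3]}{\sum_{j=i}^n s_j^2}.
\]
\end{theorem}

We turn to general $\varphi$ and uncertain means. Let $X_1,X_2,\dots$ be real and i.i.d.\ with $\E[|X_1|^3]<\infty$. Then $\cP=[\umu,\omu]$, where $\omu=\E[X_1]$ and $\umu=-\E[-X_1]$. Put
\[
\overline\gamma:=\sup_{\theta\in\Theta}E_\theta\big[|X_1-E_\theta[X_1]|^3\big],\qquad
\cM:=\big\{\big(E_\theta[X_1],\operatorname{Var}_\theta(X_1)\big):\theta\in\Theta\big\}.
\]
For a possible mean $\mu$, let $\os_\mu^2$ and $\us_\mu^2$ be the supremum and the infimum of $\{\sigma^2:(\mu,\sigma^2)\in\cM\}$. The hypotheses of FPSS are as follows.

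\medskip
\noindent{\bf Assumption A.} {\it The maps $\mu\mapsto\os_\mu^2$ and $\mu\mapsto\us_\mu^2$ are continuous at $\umu$ and $\omu$, after extension to these points if necessary.}

\noindent{\bf Assumption B.} {\it Their values at $\umu$ and $\omu$ are positive.}
\medskip

Define
\[
\sigma_0^2:=\min_{m\in\{\umu,\omu\}}\ \inf_{(\mu,\sigma^2)\in\cM}\big[\sigma^2+(\mu-m)^2\big].
\]
This is positive, because $\sigma^2$ stays away from zero for $\mu$ near an endpoint $m$. The points $(m,\us_m^2)$ and $(m,\os_m^2)$ lie in the closure of $\cM$. Hence $\sigma_0\leq\us_m\leq\os_m$, and $\sigma_0$ is the same constant as in FPSS.

Fix $n$ and a Lipschitz function $\varphi$, and let $V(t,x):=E[\varphi(x+\sqrt t Z)]$. Put $t_i=(n-i)/n$ and
\[
W_0=0,\qquad W_i=W_{i-1}+\frac{X_i-\mu_i}{\sigma_i\sqrt n},
\]
with $\mu_i$ and $\sigma_i$ chosen as follows. Write $\partial_xV_i$ and $\dxx V_i$ for the derivatives of $V$ at $(t_i,W_i)$. Take $\mu_i=\omu$ if $\partial_xV_{i-1}\geq0$, and $\mu_i=\umu$ otherwise. Then set
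\begin{equation}\label{F}
F_i(b):=\sup_{(\mu,\sigma^2)\in\cM}\Big\{\frac{\mu-\mu_i}{b}\,\frac{\partial_xV_{i-1}}{\sqrt n}
+\Big[\frac{\sigma^2+(\mu-\mu_i)^2}{b^2}-1\Big]\frac{\dxx V_{i-1}}{2n}\Big\},
\end{equation}
\[
\sigma_i:=\begin{cases}
\inf\{b\geq\os_{\mu_i}:F_i(b)=0\}&\text{if }\dxx V_{i-1}\geq0,\\
\sup\{0<b\leq\us_{\mu_i}:F_i(b)=0\}&\text{if }\dxx V_{i-1}<0.
\end{cases}
\]

\begin{theorem}\label{clt}
Under Assumptions A and B,
\begin{equation}\label{bound}
\big|\E[\varphi(W_n)]-E[\varphi(Z)]\big|\leq\frac{C(\log n+1)}{\sqrt n}\|\varphi'\|,\qquad
C=\frac54+\frac{3(\os+\Delta)}{4\sigma_0}+\frac{\overline\gamma+\Delta^3}{\sigma_0^3}.
\end{equation}
\end{theorem}

The constant in Theorem 3.2 of FPSS is $C_1=2+5(\os+\Delta)/\sigma_0+4(\overline\gamma+\Delta^3)/\sigma_0^3$, which exceeds $C$ term by term.

\begin{remark}\label{root}
The proof uses only that
\begin{equation}\label{zero}
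F_i(\sigma_i)=0\quad\text{and}\quad\sigma_i\geq\sigma_0.
\end{equation}
To check this, note that the first term in \eqref{F} is nonpositive with supremum zero, and that $F_i$ is continuous because $\cM$ is bounded. If $\dxx V_{i-1}=0$, then $F_i\equiv0$ and $\sigma_i=\os_{\mu_i}$. If $\dxx V_{i-1}>0$, then $bF_i(b)$ decreases strictly to $-\infty$ and is nonnegative at $\os_{\mu_i}$. If $\dxx V_{i-1}<0$, then $bF_i(b)$ increases strictly, is nonpositive at $\sigma_0$ and is nonnegative at $\us_{\mu_i}$. In the last two cases $\sigma_i$ is therefore the unique zero of $F_i$, and \eqref{zero} holds in all three. It also follows that $\sigma_i$ is continuous in $W_{i-1}$ on each set where $\partial_xV_{i-1}$ and $\dxx V_{i-1}$ have fixed signs in $\{-,0,+\}$. In particular, it is Borel.
\end{remark}

The next two propositions settle the points raised in the Introduction. Neither is used in the proofs of the theorems. FPSS have $n$ in place of $2n$ in \eqref{F}. This makes no difference when $\umu=\omu$, but it does in general.

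\begin{proposition}\label{printed}
Suppose that $\sigma_i$ is defined with $n$ in place of $2n$ in \eqref{F}. Then the upper bound on $\E[\varphi(W_n)]-E[\varphi(Z)]$ in \eqref{bound} still holds. The lower bound fails in general, even with $C_1$ in place of $C$.
\end{proposition}

\begin{proposition}\label{bare}
Theorem \ref{clt} holds even if \eqref{ind} is assumed only for bounded continuous functions.
\end{proposition}

\section{Proofs}

\subsection{Proofs in Section 2}

\begin{proof}[Proof of Theorem \ref{lln}]
Let $k\geq1$, $x\in\R^d$, $a\in(k-1)\cP$ and $\theta\in\Theta$. By convexity $a+E_\theta[X_1]\in k\cP$, so
\[
E_\theta\big[d^2_{k\cP}(x+X_1)\big]\leq E_\theta\big[|(x-a)+(X_1-E_\theta[X_1])|^2\big]\leq|x-a|^2+\os^2 .
\]
Take the supremum over $\theta$ and the infimum over $a$. With $S_k=X_1+\dots+X_k$, the i.i.d.\ property for the nonnegative continuous function $d^2_{k\cP}$ then gives
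\[
\E\big[d^2_{k\cP}(S_k)\big]\leq\E\big[d^2_{(k-1)\cP}(S_{k-1})\big]+\os^2 .
\]
Since $S_0=0$ and $0\cP=\{0\}$, we get $n^2\,\E[d_\cP^2(\overline X_n)]=\E[d^2_{n\cP}(S_n)]\leq n\os^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{centred}]
Let $q_i=D\varphi(Y_{i-1})\cdot(X_i-\mu_i)/n$. Taylor's formula gives
\[
\Big|\varphi(Y_n)-\varphi(0)-\sum_{i=1}^nq_i\Big|\leq\frac{\lambda}{2n^2}\sum_{i=1}^n|X_i-\mu_i|^2 .
\]
A linear function has the same supremum over the possible means as over $\cP$. So the choice of $\mu_i$ and \eqref{sum} give $\E[\sum_iq_i]=0$. For fixed $\mu\in\cP$ we have $E_\theta[|X_1-\mu|^2]\leq\os^2+\Delta^2$, and hence $\E[|X_i-\mu_i|^2]\leq\os^2+\Delta^2$ by \eqref{ind}. Now apply \eqref{lip}.
\end{proof}

\subsection{Proofs in Section 3}

We may assume that $\|\varphi'\|=1$.

\subsubsection{Taylor's formula for the heat equation}

\begin{lemma}\label{taylor}
For $t>0$, $0\leq h\leq t$ and $x,y\in\R$,
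\[
\Big|V(t-h,x+y)-V(t,x)-y\,\partial_xV(t,x)-\frac{y^2-h}{2}\,\dxx V(t,x)\Big|\leq\frac{5h^{3/2}+3h|y|+|y|^3}{4t}.
\]
\end{lemma}

\begin{proof}
Differentiating the Gaussian density gives $\partial_tV=\frac12\dxx V$ and
\[
\partial_x^3V=t^{-1}E\big[\varphi'(x+\sqrt tZ)(Z^2-1)\big],\qquad
\partial_x^4V=t^{-3/2}E\big[\varphi'(x+\sqrt tZ)(Z^3-3Z)\big].
\]
By the Cauchy--Schwarz inequality, $|\partial_x^3V|\leq\sqrt2/t\leq3/(2t)$ and $|\partial_t^2V|=\frac14|\partial_x^4V|\leq\frac{\sqrt6}{4}t^{-3/2}\leq\frac58t^{-3/2}$.

By continuity we may take $h<t$. For $t-h\leq r\leq t$ we have $(r-t+h)/r\leq h/t$. Taylor's formula in time therefore gives
\begin{align*}
\Big|V(t-h,x+y)-V(t,x+y)+\frac h2\dxx V(t,x+y)\Big|
&\leq\frac58\int_{t-h}^t\frac{r-t+h}{r^{3/2}}\,dr\\
&\leq\frac{5h}{8t}\int_{t-h}^t\frac{dr}{\sqrt r}\leq\frac{5h^{3/2}}{4t}.
\end{align*}
In space, the bound on $\partial_x^3V$ gives
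\begin{gather*}
\frac h2\big|\dxx V(t,x+y)-\dxx V(t,x)\big|\leq\frac{3h|y|}{4t},\\
\Big|V(t,x+y)-V(t,x)-y\,\partial_xV(t,x)-\frac{y^2}{2}\dxx V(t,x)\Big|\leq\frac{|y|^3}{4t}.
\end{gather*}
Adding the three estimates proves the lemma.
\end{proof}

Consider any times $1=t_0\geq\dots\geq t_{n-1}>t_n=0$ and any random variables $\xi_1,\dots,\xi_n$ with finite third moments. Put $h_i=t_{i-1}-t_i$, $W_i=\xi_1+\dots+\xi_i$ and
\[
Q_i:=\xi_i\,\partial_xV_{i-1}+\frac{\xi_i^2-h_i}{2}\,\dxx V_{i-1}.
\]
The differences $V(t_i,W_i)-V(t_{i-1},W_{i-1})$ add up to $\varphi(W_n)-E[\varphi(Z)]$. So Lemma \ref{taylor} and \eqref{lip} give
\begin{equation}\label{master}
\Big|\E[\varphi(W_n)]-E[\varphi(Z)]-\E\Big[\sum_{i=1}^nQ_i\Big]\Big|
\leq\sum_{i=1}^n\frac{5h_i^{3/2}+3h_i\E[|\xi_i|]+\E[|\xi_i|^3]}{4t_{i-1}}.
\end{equation}

\subsubsection{Proofs of Theorems \ref{clt} and \ref{convex}}

\begin{proof}[Proof of Theorem \ref{clt}]
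Take $h_i=1/n$ and $\xi_i=(X_i-\mu_i)/(\sigma_i\sqrt n)$. With $X_1,\dots,X_{i-1}$ held fixed, the sublinear expectation of $Q_i$ is $F_i(\sigma_i)=0$. Hence $\E[\sum_iQ_i]=0$ by \eqref{sum}.

Let $g(x)=\max\{|x-\umu|,|x-\omu|\}$. Then $|\xi_i|\leq g(X_i)/(\sigma_0\sqrt n)$, and $g(X_1)\leq|X_1-E_\theta[X_1]|+\Delta$ for every $\theta$. Consequently
\[
\E[|\xi_i|]\leq\frac{\os+\Delta}{\sigma_0\sqrt n},\qquad
\E[|\xi_i|^3]\leq\frac{4(\overline\gamma+\Delta^3)}{\sigma_0^3\,n^{3/2}}.
\]
The right-hand side of \eqref{master} is thus at most
\[
\frac{C}{\sqrt n}\sum_{i=1}^n\frac1{n-i+1}\leq\frac{C(\log n+1)}{\sqrt n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Discard every $X_i$ with $\os_i=0$, since it equals $\mu$ almost surely under each $P_\theta$. We may then assume that $s_n>0$ and that the third moments are finite, as otherwise the bound is infinite. Take $h_i=s_i^2/B^2$ and $\xi_i=(X_i-\mu)/B$, so that $E_\theta[\xi_i]=0$ for all $\theta$. In the convex case, $\dxx V\geq0$ and $\sup_\theta E_\theta[\xi_i^2]=h_i$. In the concave case, $\dxx V\leq0$ and $\inf_\theta E_\theta[\xi_i^2]=h_i$. In both cases \eqref{sum} gives $\E[\sum_iQ_i]=0$. It remains to insert $\sqrt{h_i}\leq\os_i/B$ and $\E[|\xi_i|]\leq\os_i/B$ in \eqref{master}.
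\end{proof}

This completes the proofs of all four theorems.

\subsubsection{The missing factor}

The discrepancy arises where FPSS use $E[f'(x+\sqrt tZ)]=-\dxx V(t,x)$ for the solution of $tf'(w)-(w-x)f(w)=\varphi(w)-V(t,x)$. Putting $w=x+\sqrt tZ$, multiplying by $Z^2-1$ and integrating by parts shows that the correct value is $-\frac12\dxx V(t,x)$.

\begin{proof}[Proof of Proposition \ref{printed}]
Let $\widetilde F_i$ be \eqref{F} with $n$ in place of $2n$. Remark \ref{root} applies to it, so $\widetilde F_i(\sigma_i)=0$ and $\sigma_i\geq\sigma_0$. The first term in \eqref{F} is nonpositive, which gives $F_i(\sigma_i)\leq\frac12\widetilde F_i(\sigma_i)=0$. Hence $\E[\sum_iQ_i]\leq0$, and the upper bound follows from \eqref{master} as before.

For the counterexample take $\varphi(x)=x^+$. Then $\partial_xV>0$ and $\dxx V>0$ for $t>0$. Fix $c\in(0,1]$ so small that
\[
\rho:=c\,\partial_xV/\dxx V\leq1\quad\text{on }K:=[\tfrac12,1]\times[-3,3].
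\]
Given $n$, let $\nu_0$ be uniform on $\{\pm1\}$, and let $\nu_1$ be the law on $\{\pm2\}$ with mean $-c/\sqrt n$. For $p\in[0,1]$, the law $\nu_p=(1-p)\nu_0+p\nu_1$ has mean $-pc/\sqrt n$ and second moment $1+3p$. Let the $P_\theta$ be all laws on $\{\pm1,\pm2\}^{\mathbb N}$ under which each coordinate, given the earlier ones, has some law $\nu_p$, with $p$ depending on the past. The coordinates are i.i.d.\ under $\E$, Assumptions A and B hold, $\sigma_0=1$, and $\mu_i=\omu=0$. In particular, $C$ and $C_1$ are bounded uniformly in $n$.

With $\rho$ evaluated at $(t_{i-1},W_{i-1})$,
\[
\widetilde F_i(b)=\frac{\dxx V_{i-1}}{n}\max\Big\{\frac1{b^2}-1,\ \frac4{b^2}-1-\frac\rho b\Big\}.
\]
If $(t_{i-1},W_{i-1})\in K$, it follows that $\sigma_i^2+\rho\sigma_i=4$, so $\frac32\leq\sigma_i\leq2$. The conditional mean of $Q_i$ under $\nu_p$ is then
\[
\frac{\dxx V_{i-1}}{2n}\Big[\frac{1+3p}{\sigma_i^2}-1-\frac{2p\rho}{\sigma_i}\Big]
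=-\frac{\dxx V_{i-1}}{2n}\Big[(1-p)\Big(1-\frac1{\sigma_i^2}\Big)+\frac{p\rho}{\sigma_i}\Big]\leq-\frac\kappa n,
\]
where $\kappa>0$ does not depend on $n$ or $p$, since $K$ is compact. Outside $K$ the conditional mean is at most $F_i(\sigma_i)\leq0$.

Under any $P_\theta$ and for $i-1\leq n/2$, the variable $W_{i-1}$ is the sum of a drift in $[-1,0]$ and a martingale term of variance at most $2$. By Chebyshev's inequality, $(t_{i-1},W_{i-1})\in K$ with probability at least $\frac12$. Therefore $\E[\sum_iQ_i]\leq-\kappa/4$, and \eqref{master} yields
\[
\E[\varphi(W_n)]-E[\varphi(Z)]\leq-\frac\kappa4+\frac{C(\log n+1)}{\sqrt n}.
\]
For large $n$ this is smaller than $-C_1(\log n+1)/\sqrt n$.
\end{proof}

\subsubsection{Continuous test functions}

\begin{proof}[Proof of Proposition \ref{bare}]
Put $T_i=Q_1+\dots+Q_i$. Discontinuous test functions were used only to obtain $\E[T_n]=0$, so we prove this identity again. Note that $Q_i$ is a polynomial of degree at most two in $X_i$, whose coefficients are bounded Borel functions of $U=(X_1,\dots,X_{i-1})$.

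For the upper bound we argue as in \citet{HLL}. Let $q$ be a fixed polynomial of degree at most two, and let $\psi\geq0$ be bounded and continuous. By \eqref{ind}, $E_\theta[\psi(U)(q(X_i)-\E[q(X_i)])]\leq0$. Hence $E_\theta[q(X_i)\,|\,U]\leq\E[q(X_i)]$ almost surely. Taking rational coefficients first, we see that this holds for all such $q$ simultaneously. So $E_\theta[Q_i]\leq0$, and $\E[T_n]\leq0$.

For the lower bound, regard $W_i$ and $T_i$ as functions on $\R^i$. There is a finite family $\mathcal C_i$ of closed subsets of $\R^{i-1}$, stable under intersection, such that $W_i$ and $T_i$ are continuous on $A\times\R$ for each atom $A$ of the algebra generated by $\mathcal C_i$. This follows from Remark \ref{root} by induction, since the conditions $\pm\partial_xV_i\geq0$ and $\pm\dxx V_i\geq0$ define relatively closed subsets of $A\times\R$.

Let $\mathcal K_i$ be the weakly closed convex hull of the laws of $(X_1,\dots,X_i)$ under the $P_\theta$. It is a Polish space on which third moments are bounded. Fix $\varepsilon>0$. We claim that
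\[
\mathcal G_i:=\Big\{P\in\mathcal K_i:\int T_i\,dP\geq-i\varepsilon\Big\}
\]
has nonempty interior in $\mathcal K_i$. This is trivial for $i=0$, and we assume it for $i-1$. The maps $P\mapsto P(D)$, $D\in\mathcal C_i$, are upper semicontinuous on $\mathcal K_{i-1}$. By Baire's theorem they have a common point of continuity $P\in\mathcal G_{i-1}$.

Choose a sequence of laws of $X_i$ whose first two moments are dense among the possible ones. Given $x\in\R^{i-1}$, draw the last coordinate from the first of these laws under which $Q_i(x,\cdot)$ has mean greater than $-\varepsilon$. This extends $P$ to a law $P^*$ on $\R^i$ with $\int T_i\,dP^*>-i\varepsilon$. For bounded continuous $\psi$, the function $x\mapsto\E[\psi(x,X_i)]$ is bounded and lower semicontinuous, so
\[
\int\psi\,dP^*\leq\int\E[\psi(x,X_i)]\,P(dx)\leq\E[\psi(X_1,\dots,X_i)]
\]
by \eqref{ind}. The Hahn--Banach theorem gives $P^*\in\mathcal K_i$.

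Suppose that $P_j\to P^*$ in $\mathcal K_i$. By the choice of $P$, we have $P_j(D\times\R)\to P^*(D\times\R)$ for $D\in\mathcal C_i$. By the portmanteau theorem, the restrictions to each $D\times\R$ converge weakly. By inclusion and exclusion, so do the restrictions to each $A\times\R$. There $T_i$ is continuous and of quadratic growth, so $\int T_i\,dP_j\to\int T_i\,dP^*$. Thus $P^*$ is an interior point of $\mathcal G_i$, which proves the claim.

In particular, $\mathcal G_n$ contains a finite mixture of the laws of $(X_1,\dots,X_n)$. Hence $\E[T_n]\geq-n\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

\end{document}
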